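\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\K{\mathcal K}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\m{\mathfrak m}
\def\nb{\bar\nabla}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Complete invariants for Hilbert modules]{Complete curvature invariants of optimal order for Hilbert modules of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Misra and Putinar attached a Hermitian holomorphic vector bundle to a Hilbert module at a point where its rank may jump, and showed that it is a unitary invariant. We prove that this invariant is complete whenever the generalized eigenvectors at the point span the module. If the rank at the point is $d$, then the module is determined by the pointwise unitary class of the covariant derivatives of the curvature with at most $\lfloor d/2\rfloor$ holomorphic and $\lceil d/2\rceil$ anti-holomorphic differentiations. For modules of constant rank, this lowers the order of localization in the theorem of Cowen and Douglas from $d+1$ to $\lceil d/2\rceil+2$. Explicit examples show that both bounds are optimal for every $d\geq2$, in any number of variables.
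\end{abstract}

\maketitle

\section{Preliminaries and main results}\label{int}

The Cowen--Douglas classification of Hilbert modules of constant rank has two steps. The module is first recovered from its bundle of joint eigenspaces. The bundle is then recovered from finitely many covariant derivatives of its curvature, compared one point at a time. Where the rank jumps, the eigenspaces do not form a bundle, and a substitute was proposed in \cite{bmp}. In this paper we carry out the first step for that substitute, and we find the number of derivatives needed in the second.

\subsection{\sf The framework}
Let $\M$ be a Hilbert module over $\C[\underline z]=\C[z_1,\ldots,z_m]$, let $M_j$ be the multiplication by $z_j$, and let $\m_w$ be the maximal ideal at $w\in\C^m$. The \emph{rank} of $\M$ at $w$ is $\dim\M/\m_w\M$. If it is finite, then $\m_w\M$ is closed. Two modules are \emph{equivalent} if there is a unitary module map between them.

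Let $\Omega\subset\C^m$ be a bounded domain. The Cowen--Douglas class $\mathrm B_d(\Omega)$ consists of the modules which have rank $d$ at every point of $\Omega$ and satisfy $\cap_{w\in\Omega}\m_w\M=\{0\}$, see \cite{cd,cd1,cs}. The class $\mathfrak B_1(\Omega)$ of \cite{bmp} consists of the modules of scalar holomorphic functions on $\Omega$ which have a reproducing kernel and finite, possibly varying, rank on $\Omega$. We work with a condition at a single point.

\begin{defn}
A Hilbert module $\M$ is \emph{pure} at $w_0\in\C^m$ if
\begin{enumerate}
\item[\sf(cl)] $\m_{w_0}\M$ is closed, and
\item[\sf(span)] $\cap_{n\geq1}\overline{\m_{w_0}^n\M}=\{0\}$.
\end{enumerate}
\end{defn}

The second condition says that the generalized joint eigenvectors of $(M_1^*,\ldots,M_m^*)$ at $\bar w_0$ are dense. By the identity theorem, modules in $\mathfrak B_1(\Omega)$ and in $\mathrm B_d(\Omega)$ are pure at every point of $\Omega$. Many quotient modules supported on singular varieties are pure as well, see Section \ref{quot}.

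\subsection{\sf The bundle at a singular point}
Put $D_{(\mathbf M-w)^*}f=((M_j-w_j)^*f)_{j=1}^m$. Assume {\sf(cl)}, and let $\mathbb P_0$ be the orthogonal projection onto the range of $D_{(\mathbf M-w_0)^*}$. For $w$ in a small ball $\Omega_0$ around $w_0$, the spaces
\begin{equation}\label{defP}
\P_{\lambda}=\ker\mathbb P_0D_{(\mathbf M-w)^*},\qquad \lambda=\bar w,
\end{equation}
form a Hermitian holomorphic vector bundle $\P$ on $\Omega_0^*=\{\bar w:w\in\Omega_0\}$. Its rank is the rank of $\M$ at $w_0$. The construction goes back to Curto and Salinas \cite[Theorem 2.2]{cs}.

Biswas, Misra and Putinar proved that equivalent modules in $\mathfrak B_1(\Omega)$ have equivalent bundles $\P$ \cite[Theorem 1.10]{bmp}. They used this to distinguish the members of a two parameter family of submodules on the bidisc. Further invariants were obtained from the determinant bundle and from the zero set in \cite{bms}. For certain closures of polynomial ideals, a different invariant, which is complete, was obtained in \cite{bm} by extending the line bundle of eigenvectors to a blow-up.

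The difficulty with a converse to \cite[Theorem 1.10]{bmp} is that $\P_\lambda$ is in general larger than the joint eigenspace. Thus an equivalence of bundles has no evident reason to preserve eigenvectors. Our first theorem shows that it always does.

\begin{thm}\label{complete}
Let $\M$ and $\tilde\M$ be pure at $w_0$, and let $W$ be a nonempty connected open subset of a ball $\Omega_0^*$ as above for both modules. Then $\M$ and $\tilde\M$ are equivalent if and only if $\P|_W$ and $\tilde\P|_W$ are equivalent. More precisely, every isometric holomorphic bundle isomorphism $\P|_W\to\tilde\P|_W$ is the restriction of a unique unitary module map.
\end{thm}

The rank may be infinite here. No reproducing kernel is assumed, nor the Gleason property considered in \cite{bmp}. Condition {\sf(span)} cannot be omitted, because a direct summand on which $M_1-w_{01}$ is invertible does not affect $\P$ near $\bar w_0$.

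\subsection{\sf Curvature invariants}
Let $V$ be a Hermitian holomorphic vector bundle over an open subset of $\C^m$. We write $\nabla_i$ and $\nb_j$ for the covariant derivatives of its canonical connection along $\partial/\partial\lambda_i$ and $\partial/\partial\bar\lambda_j$. The components of the curvature are $\K_{ij}=[\nabla_i,\nb_j]$.

\begin{defn}
The \emph{derivatives of order at most $(p,q)$} are the endomorphisms
\[
\nb^\beta\nabla^\alpha\K_{ij},\qquad |\alpha|\leq p,\quad|\beta|\leq q,\quad 1\leq i,j\leq m.
\]
Two bundles $V$ and $\tilde V$ are \emph{equivalent to order $(p,q)$} on an open set $W$ if, for each $\lambda\in W$, some unitary $V_\lambda\to\tilde V_\lambda$ intertwines all these endomorphisms with their counterparts for $\tilde V$.
\end{defn}

Cowen and Douglas proved that in rank $d$, equivalence to order $(d-1,d-1)$ forces equivalence on an open set, and that derivatives of total order at most $d$ suffice \cite{cd,cd1,cd2}. The order in each of the two directions can be halved.

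\begin{thm}\label{order}
Let $V$ and $\tilde V$ be Hermitian holomorphic vector bundles of rank $d$ with real analytic metrics. If they are equivalent to order $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ on a nonempty open set, then they are equivalent over some nonempty open subset of it.
\end{thm}

The metric of $\P$ is real analytic, so the two theorems give the following classification.

\begin{cor}\label{class}
Two Hilbert modules which are pure and of finite rank $d$ at $w_0$ are equivalent if and only if their bundles $\P$ and $\tilde\P$ are equivalent to order $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ on a nonempty open subset of $\Omega_0^*$.
\end{cor}

In operator terms, the theorem of Cowen and Douglas says that a module in $\mathrm B_d(\Omega)$ is determined by the finite dimensional Hilbert modules $\M/\m_w^{d+1}\M$, $w\in\Omega$. The refinement by Chen \cite{chen} uses localizations of the same order. The next result agrees with this for $d=2,3$ and improves it for every $d\geq4$.

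\begin{cor}\label{local}
Let $N=\lceil d/2\rceil+2$. Two modules $\M$ and $\tilde\M$ in $\mathrm B_d(\Omega)$ are equivalent if and only if $\M/\m_w^N\M$ and $\tilde\M/\m_w^N\tilde\M$ are equivalent for every $w$ in a nonempty open subset of $\Omega$.
\end{cor}

For $d=1$ the curvature alone determines the bundle locally. This is known to fail in higher rank, see the discussion in \cite{misra}. In fact, none of our bounds can be lowered once $d\geq2$.

\begin{thm}\label{sharp}
Let $d\geq2$ and let $\Omega\subset\C^m$ be a bounded domain. There are two inequivalent modules in $\mathfrak B_1(\Omega)\cap\mathrm B_d(\Omega)$ whose eigenspace bundles have the following property. At each point, one unitary intertwines all the covariant derivatives of the curvatures of total order at most $d-1$.

Consequently, no order $(p,q)$ with $p+q<d$ suffices in Theorem \ref{order} or Corollary \ref{class}, and $N$ cannot be lowered in Corollary \ref{local}.
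\end{thm}

These examples have constant rank. We do not decide whether fewer derivatives of the curvature of $\P$ suffice within the smaller class of closures of polynomial ideals.

\subsection{\sf Organization}
Theorem \ref{complete} is proved in Section \ref{comp}. In Section \ref{comm} we describe the commutants of the derivatives of the curvature. This description yields Theorem \ref{order} and Corollary \ref{local} in Section \ref{inv}. Section \ref{ex} contains the proof of Theorem \ref{sharp} and an application to quotient modules.

\subsection{\sf Index of notations}\mbox{}\vskip .5em

\begin{tabular}{ll}
$E,\ P_E$ & the space $\M\ominus\m_{w_0}\M$ and the orthogonal projection onto it\\
$\varepsilon_j$ & the $j$-th unit multi-index\\
$\CC_{p,q}$ & the commutant of the derivatives of order at most $(p,q)$\\
$\DD_k$ & the $*$-algebra $\CC_{k,k}$\\
$\nabla_i^\circ,\ \nb_i^\circ$ & covariant derivatives compressed by a pair of projections
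\end{tabular}

\section{The proof of the completeness theorem}\label{comp}

We may take $w_0=0$. Put $E=\cap_j\ker M_j^*$ and $\Delta=\sum_jM_jM_j^*$. By {\sf(cl)}, the operator $\Delta$ is invertible on $E^\perp=\m_0\M$. Hence the operators $R_j=(\Delta|_{E^\perp})^{-1}M_j$ are bounded, take values in $E^\perp$, and satisfy
\begin{equation}\label{res}
I=P_E+\sum_jR_jM_j^*.
\end{equation}
The projection $\mathbb P_0$ has the same kernel as the row operator $(M_1,\ldots,M_m)$. Therefore \eqref{defP} becomes
\begin{equation}\label{pencil}
\P_\lambda=\ker\Big(\Delta-\sum_j\lambda_jM_j\Big)=\ker\Delta\Big(I-\sum_j\lambda_jR_j\Big).
\end{equation}
We take the radius of $\Omega_0$ to be at most $\|(R_1,\ldots,R_m)\|^{-1}$. Then $\P_\lambda=\gamma(\lambda)E$ on $\Omega_0^*$, where
\[
\gamma(\lambda)=\Big(I-\sum_j\lambda_jR_j\Big)^{-1}\Big|_E=\sum_\alpha\gamma_\alpha\lambda^\alpha,\qquad P_E\gamma(\lambda)=I_E.
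\]
This is the frame used in \cite{cs,bmp}. Comparing coefficients in \eqref{pencil}, we get
\begin{equation}\label{rec}
\Delta\gamma_\alpha=\sum_jM_j\gamma_{\alpha-\varepsilon_j},
\end{equation}
where $\gamma_\beta=0$ if $\beta$ has a negative entry.

Let $\mathcal N$ be the space of those $f$ for which $M^{*\alpha}f=0$ when $|\alpha|$ is large. It is dense by {\sf(span)}. For $f\in\mathcal N$, iteration of \eqref{res} terminates. Since the operators $M_j^*$ commute, it gives
\begin{equation}\label{exp}
f=\sum_{n\geq0}\ \sum_{j_1,\ldots,j_n}R_{j_1}\cdots R_{j_n}P_EM_{j_n}^*\cdots M_{j_1}^*f=\sum_\alpha\gamma_\alpha P_EM^{*\alpha}f.
\end{equation}
In particular, the spaces $\gamma_\alpha E$ span $\M$. By the identity theorem, so do the fibres of $\P$ over any nonempty open set.

\begin{proof}[Proof of Theorem \ref{complete}]
By \eqref{pencil}, a unitary module map carries $\P_\lambda$ onto $\tilde\P_\lambda$. Conversely, let $\Phi$ be an isometric holomorphic isomorphism over $W$. Write $\Phi\gamma(\lambda)=\tilde\gamma(\lambda)\varphi(\lambda)$, where $\varphi(\lambda):E\to\tilde E$ is invertible and holomorphic in $\lambda$.

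We begin as in the rigidity theorems of \cite{calabi,cd}. The identity
\[
\gamma(\mu)^*\gamma(\lambda)=\varphi(\mu)^*\tilde\gamma(\mu)^*\tilde\gamma(\lambda)\varphi(\lambda)
\]
holds for $\mu=\lambda$, hence on $W\times W$ by polarization. As the fibres span, there is a unique unitary $U:\M\to\tilde\M$ with $U\gamma=\tilde\gamma\varphi$ on $W$. Applying $P_{\tilde E}$ gives $\varphi=P_{\tilde E}U\gamma$. Thus $\varphi$ extends holomorphically to $\Omega_0^*$, and $U\gamma=\tilde\gamma\varphi$ there. At $\lambda=0$ this says $UE\subseteq\tilde E$, and equality follows by symmetry. Hence $\varphi=UP_E\gamma=U|_E$.

Identify the two Hilbert spaces by means of $U$. Then $E=\tilde E$ and $\gamma=\tilde\gamma$, and we must show that $M_j=\tilde M_j$. For $f\in\tilde{\mathcal N}$, use \eqref{exp} for $\tilde\M$ together with \eqref{rec} for $\M$:
\[
\Delta f=\sum_\alpha\Delta\gamma_\alpha P_E\tilde M^{*\alpha}f
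=\sum_jM_j\sum_\beta\gamma_\beta P_E\tilde M^{*\beta}\tilde M_j^*f
=\sum_jM_j\tilde M_j^*f.
\]
By density, $\sum_jM_j(M_j-\tilde M_j)^*=0$. Exchanging the two modules gives $\sum_j\tilde M_j(M_j-\tilde M_j)^*=0$. Subtracting, we find
\[
\sum_j(M_j-\tilde M_j)(M_j-\tilde M_j)^*=0.
\]
Each term is a positive operator, so $M_j=\tilde M_j$ for every $j$.
\end{proof}

\begin{rem}
The proof shows that $\varphi$ is constant. Therefore the operators $\gamma_\alpha^*\gamma_\beta$ on the single space $E$, taken up to simultaneous unitary equivalence, are also a complete invariant.
\end{rem}

\section{The commutants of the curvature}\label{comm}

Let $V$ be as in Theorem \ref{order}. The method of studying the algebras generated by derivatives of the curvature, until they stabilize, is due to Cowen and Douglas \cite{cd,cd2}. We gain a factor of two by counting holomorphic and anti-holomorphic steps separately, which requires algebras that are not self-adjoint.

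In this section and the next, all sections are real analytic, and \emph{we pass to smaller nonempty open sets without mention}. Thus we may assume that any finitely many bundle maps have constant rank, and that their eigenvalues, spectral projections and polar decompositions are analytic. In particular, a bundle of $*$-algebras has sections which form a system of matrix units in each fibre. A projection is a self-adjoint idempotent section of $\End V$. For any projection $e$, differentiating $e^2=e$ gives
\[
e(\nabla_ie)e=(I-e)(\nabla_ie)(I-e)=0.
\]

The operators $\nabla_i$ commute with one another, as do the $\nb_j$, and $[\nabla_i,\nb_j]X=[\K_{ij},X]$ for a section $X$ of $\End V$. Hence a derivative of the curvature with $p$ holomorphic and $q$ anti-holomorphic differentiations, taken in any order, is a universal polynomial in the derivatives of order at most $(p,q)$. Let $\CC_{p,q}\subseteq\End V$ be the commutant of these. Since $\K_{ij}^*=\K_{ji}$ and $(\nabla_iX)^*=\nb_iX^*$, we have $\CC_{p,q}^*=\CC_{q,p}$. So $\DD_k=\CC_{k,k}$ is a bundle of $*$-algebras. By the Leibniz rule, a section $x$ of $\CC_{p,q}$ satisfies
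\begin{equation}\label{rule}
\begin{aligned}
x\in\CC_{p+1,q}&\iff\nabla_ix\in\CC_{p,q}\ \text{ for all }i,\\
x\in\CC_{p,q+1}&\iff\nb_ix\in\CC_{p,q}\ \text{ for all }i.
\end{aligned}
\end{equation}

Given projections $f,g$ and a section $x$ of $g(\End V)f$, put $\nabla_i^\circ x=g(\nabla_ix)f$ and $\nb_i^\circ x=g(\nb_ix)f$. We call a subbundle of $g(\End V)f$ \emph{$\nabla$-stable} if every $\nabla_i^\circ$ preserves its sections. We define \emph{$\nb$-stable} in the same way, and \emph{stable} means both.

\begin{lem}\label{prop}
Let $f,g$ be projections in $\DD_k$, and put $\T_{p,q}=g\CC_{p,q}f$ for $0\leq p,q\leq k$.
\begin{enumerate}
\item[(i)] If $\T_{p,q}=\T_{p+1,q}$ for some $p<k$ and $q\leq k$, then $\T_{k-1,k}=\T_{k,k}$, and this bundle is $\nabla$-stable. The same holds with the two indices, and $\nabla$ and $\nb$, interchanged.
\item[(ii)] If $\T_{p,p}$ is stable for some $p\leq k$, then $\T_{p,p}=\T_{k,k}$.
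\end{enumerate}
\end{lem}

\begin{proof}
Let $p<k$ and let $x$ be a section of $\T_{p,q}$. Then
\[
\nabla_ix=\nabla_i^\circ x+(\nabla_ig)x+x\nabla_if,
\]
and the last two terms lie in $\CC_{p,q}$. By \eqref{rule}, $x\in\T_{p+1,q}$ if and only if all $\nabla_i^\circ x$ lie in $\T_{p,q}$. Similarly, for $q<k$, $x\in\T_{p,q+1}$ if and only if all $\nb_i^\circ x$ lie in $\T_{p,q}$. This gives (ii). It also shows that raising an index is an operation which depends only on the bundle $\T_{p,q}$, and not on $p$ and $q$. So the equality $\T_{p,q}=\T_{p+1,q}$ persists when $p$ or $q$ is raised, which gives (i).
\end{proof}

Call a projection \emph{$k$-small} if it is an orthogonal sum of minimal projections of $\DD_k$, each of rank at most $k$.

\begin{lem}\label{small}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] A minimal projection of $\DD_k$ of rank $s\leq k$ is minimal in $\DD_{k-1}$, and hence in $\DD_{s-1}$.
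\item[(ii)] If $g$ is $k$-small, then $g\CC_{k-1,k}g=g\DD_kg$, and this bundle is stable. If moreover $g\in\DD_{k+1}$, then $g\DD_kg=g\DD_{k+1}g$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. Part (i) is trivial for $k=1$. Let $k\geq2$ and let $f$ be as in (i). If $f$ were not minimal in $\DD_{k-1}$, it would be $(k-1)$-small. Then (ii) for $k-1$ would give $f\DD_{k-1}f=f\DD_kf=\C f$, a contradiction.

For (ii), let $f,f'$ be minimal projections of $\DD_k$ of rank at most $k$, and suppose that $f'\CC_{k-1,k}f\neq0$. By (i), both are minimal in $\DD_{k-1}$. Hence
\[
f'\CC_{k-1,k}f=f'\DD_{k-1}f=\C u,\qquad u^*u=f,\quad uu^*=f'.
\]
By \eqref{rule}, $\nb_i^\circ u=\mu_iu$ for scalar functions $\mu_i$. Differentiating $u^*u=f$ gives $\nabla_i^\circ u=-\bar\mu_iu$. So $\C u$ is stable, and $u\in\DD_k$ by Lemma \ref{prop}(ii). Summing over $f,f'$, we obtain $g\CC_{k-1,k}g=g\DD_kg$. Taking adjoints gives $g\CC_{k,k-1}g=g\DD_kg$. The remaining assertions follow from Lemma \ref{prop}.
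\end{proof}

\begin{lem}\label{count}
In the notation of Lemma \ref{prop}, let $k\geq1$, let $g$ have rank $n$, and let $f$ be minimal in $\DD_k$ of rank $s\leq k+1$. If $\T_{k,k}$ differs from both $\T_{k-1,k}$ and $\T_{k,k-1}$, then
\[
n\geq s\big(\dim\T_{k,k}+2(k+1-s)\big).
\]
The inequality is strict if $s=1$.
\end{lem}

\begin{proof}
By Lemma \ref{prop}(i), the dimension of $\T_{p,q}$ drops at each of the $2(k+1-s)$ steps from $(s-1,s-1)$ to $(k,k)$. By Lemma \ref{small}(i), $f$ is minimal in $\DD_{s-1}$. So $\dim\T_{s-1,s-1}$ is the number of projections equivalent to $f$ in a decomposition of $g$ into minimal projections of $\DD_{s-1}$. This number is at most $n/s$, which proves the inequality.

If $s=1$ and equality holds, then $\T_{0,0}=g(\End V)f$, which is stable. Then $\T_{0,0}=\T_{k,k}$ by Lemma \ref{prop}(ii), contrary to the hypothesis.
\end{proof}

The next lemma treats minimal projections whose rank is up to twice that allowed in Lemma \ref{small}.

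\begin{lem}\label{big}
Let $k\geq1$. If $e$ is a minimal projection of $\DD_k$ of rank $n\leq2k$, then $e\CC_{k-1,k}e=\C e$.
\end{lem}

\begin{proof}
We use induction on $k$. Write $\DD=\DD_{k-1}$, and let $\equiv$ denote congruence modulo $\DD$. By \eqref{rule}, a section $x$ of $\DD$ lies in $\CC_{k-1,k}$ exactly when all $\nb_jx\equiv0$. It lies in $\DD_k$ exactly when all $\nabla_ix$, $\nb_jx$ and $\nabla_i\nb_jx$ are $\equiv0$.

Suppose that the algebra $\mathcal E=e\CC_{k-1,k}e$ is larger than $\C e$. Among its local sections of constant positive rank, choose one, $c$, of least rank $s$. Subtracting an eigenvalue from a non-scalar section shows that $s<n$. If $\mu$ is an eigenvalue of $c$ on its range, then $c(c-\mu e)$ has rank less than $s$, so it vanishes. Since $c-\mu e$ has rank at least $s$, it follows that $2s\leq n$. Thus $s\leq k$.

Let $f\in\DD$ be the range projection of $c$. Differentiating $fc=c$ gives $(\nb_jf)c=(I-f)\nb_jc\equiv0$. As $f\in c\DD$, we obtain
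\begin{equation}\label{half}
(\nb_jf)f\equiv0.
\end{equation}
Put $\T=e\DD f$. We establish four facts.

\smallskip
(a) \emph{$f$ is minimal in $\DD$.} Otherwise $k\geq2$ and $f$ is $(k-1)$-small. Let $x\in\DD$ be a nonzero proper subprojection of $f$. By Lemma \ref{small}(ii) and \eqref{half},
\[
\nb_j(xc)=(\nb_jf)xc+f(\nb_jx)fc+x\nb_jc\equiv0.
\]
So $xc$ is a nonzero section of $\mathcal E$ of rank less than $s$, which is impossible.

\smallskip
(b) \emph{$\T$ is not $\nabla$-stable.} Suppose that it is. Then, for each section $x$ of $\T$,
\begin{equation}\label{st}
(\nabla_ix)f=(\nabla_ie)x+e(\nabla_ix)f\equiv0.
\end{equation}
In particular $(\nabla_if)f\equiv0$. This relation, \eqref{half} and their adjoints give $\nabla_if=\nabla_i(f^2)\equiv0$ and $\nb_jf\equiv0$. Next apply \eqref{st} to
\[
x=e(\nb_jf)f=(\nb_jf)f-(\nb_je)f.
\]
Since $e\in\DD_k$, the result is $(\nabla_i\nb_jf)f\equiv0$. As $f$ commutes with the curvature, we have $(\nabla_i\nb_jf)^*=\nabla_j\nb_if$. So $f\nabla_i\nb_jf\equiv0$ for all $i,j$ as well, and therefore $\nabla_i\nb_jf=\nabla_i\nb_j(f^2)\equiv0$. Thus $f\in\DD_k$, contradicting the minimality of $e$.

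\smallskip
(c) \emph{$\T$ is not $\nb$-stable.} Let $f'$ be the range projection of $c^*\in e\CC_{k,k-1}e$. The argument for \eqref{half} and (b), with $\nabla$ and $\nb$ interchanged, shows that $e\DD f'=\T c$ is not $\nb$-stable. But for a section $x$ of $\T$,
\[
e\,\nb_j(xc)f'=e(\nb_jx)fc+x(\nb_jc)f'\equiv e(\nb_jx)fc.
\]
So $\T c$ would be $\nb$-stable if $\T$ were.

\smallskip
(d) \emph{$\dim\T\geq2$.} Both $f$ and $c^*$ belong to $\T$. If $\T=\C f$, then $f\in\C c^*\subseteq\CC_{k,k-1}$, so $\nabla_if\equiv0$. This contradicts (b).

\smallskip
If $k=1$, then $s=1$ and $n=2$. By (d), $\T=e(\End V)f$, which contradicts (b).

Let $k\geq2$. By (a), (b), (c) and Lemma \ref{prop}(i), we may apply Lemma \ref{count} with $k-1$ in place of $k$ and with $g=e$. Using (d), we get
\[
2k\geq n\geq s\big(\dim\T+2(k-s)\big)\geq2k+2(s-1)(k-s),
\]
and the middle inequality is strict if $s=1$. Hence $s=k$, $n=2k$ and $\dim\T=2$. It follows that $e=v_1v_1^*+v_2v_2^*$ for two partial isometries $v_1,v_2\in\T$.

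Since $s\leq2(k-1)$, the induction hypothesis gives $f\CC_{k-2,k-1}f=\C f$. Every $x\in e\CC_{k-2,k-1}f$ therefore satisfies $x=v_1(v_1^*x)+v_2(v_2^*x)\in\T$. By Lemma \ref{prop}(i), $\T$ is $\nabla$-stable. This again contradicts (b).
\end{proof}

\begin{lem}\label{structure}
Let $k\geq1$ and $d\leq2k+1$. There are central projections $e,\pi_+,\pi_-$ of $\DD_k$ with sum $I$, where $e$ is either zero or minimal of rank greater than $k$, such that
\[
\CC_{k-1,k}\subseteq\DD_k+e\CC_{k-1,k}e+\U,\qquad \U=\pi_+(\End V)e+e(\End V)\pi_-.
\]
If $d\leq2k$, then $\CC_{k-1,k}\subseteq\DD_k+\U$.
\end{lem}

\begin{proof}
Decompose $I$ into minimal projections of $\DD_k$. At most one of them has rank greater than $k$. Call it $e$, and put $e=0$ if there is none. It is equivalent to none of the others, so it is central. By Lemma \ref{small}(ii), $(I-e)\CC_{k-1,k}(I-e)\subseteq\DD_k$.

Let $\pi\leq I-e$ be a minimal central projection, and let $f\leq\pi$ be a minimal projection, of rank $s\leq k$. If $\DD_kf$ differed from both $\CC_{k-1,k}f$ and $\CC_{k,k-1}f$, then Lemma \ref{count} with $g=I$ would give
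\[
d\geq s\big(1+2(k+1-s)\big)\geq2k+s,
\]
with strict inequality if $s=1$. This is impossible, since $d\leq2k+1$. Hence $e\CC_{k-1,k}f=0$ or $e\CC_{k,k-1}f=0$.

Since $\pi$ lies in the span of $\DD_kf\DD_k$, it follows that $e\CC_{k-1,k}\pi=0$ or $\pi\CC_{k-1,k}e=0$. Let $\pi_+$ be the sum of the projections $\pi$ of the first kind, and put $\pi_-=I-e-\pi_+$. This proves the first inclusion. The second then follows from Lemma \ref{big}.
\end{proof}

\section{Classification by curvature invariants}\label{inv}

Suppose that $V$ and $\tilde V$ are equivalent to order $(p,q)$ on an open set. The maps $V\to\tilde V$ which intertwine the derivatives of order at most $(p,q)$ and their adjoints form a bundle with an invertible section. The unitary factor in the polar decomposition of this section is again such an intertwiner. We use it to identify $V$ and $\tilde V$ as Hermitian bundles. The covariant derivatives of the second connection then take the form
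\[
\tilde\nabla_i=\nabla_i+a_i,\qquad \tilde{\nb}_j=\nb_j-a_j^*,
\]
and the derivatives of the two curvatures agree to orders $(p,q)$ and $(q,p)$. Since $\tilde\nabla_iX=\nabla_iX+[a_i,X]$, whenever they agree to an order $(p',q')$ we have
\begin{equation}\label{next}
\text{they agree to order }(p'+1,q')\iff a_i\in\CC_{p',q'}\ \text{ for all }i.
\end{equation}
The next two propositions raise the order of equivalence, each time on a smaller open set.

\begin{prop}\label{even}
If $k\geq1$ and $d\leq2k$, then equivalence to order $(k,k)$ implies equivalence to order $(k,k+1)$.
\end{prop}

\begin{proof}
Identify the bundles as above. The algebras $\CC_{p,q}$ with $p,q\leq k$ are the same for the two connections. Take $e$, $\pi_\pm$ and $\U$ from Lemma \ref{structure}. By \eqref{next},
\begin{equation}\label{ai}
a_i\in\CC_{k-1,k}\subseteq\DD_k+\U.
\end{equation}
Again by \eqref{next}, it is enough to change the identification so that all $a_i$ lie in $\DD_k$. If $e=0$ or $e=I$, then $\U=0$ and there is nothing to do.

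Otherwise $I-e$ has rank between $1$ and $k-1$, so it is $(k-1)$-small. Lemma \ref{small}(ii) gives
\begin{equation}\label{tail}
(I-e)\DD_{k-1}(I-e)=(I-e)\DD_k.
\end{equation}
Let $\pi$ run over the minimal central projections of $\DD_k$ below $I-e$, and let $\hat\pi$ be the central support of $\pi$ in $\DD_{k-1}$. By \eqref{tail}, the projections $\hat\pi$ are mutually orthogonal. Moreover, $\Pi=I-\sum\hat\pi$ is a nonzero subprojection of $e$. Indeed, if $\Pi=0$, then $I$ is $(k-1)$-small, so $\DD_{k-1}=\DD_k$ by Lemma \ref{small}(ii). But then $\hat\pi=\pi$ and $\Pi=e\neq0$.

Put $N_i=\nabla_ie$ and $\tilde N_i=\tilde\nabla_ie$. These lie in $\CC_{k-1,k}$ and are off-diagonal with respect to $e$, so they lie in $\U$. By the Gauss equation, the connection $e\nabla$ on $eV$ has curvature
\[
e\K_{ij}e+e[N_i,N_j^*]e=e\K_{ij}e+\sum_\pi Z^\pi_{ij},
\]
where
\[
Z^\pi_{ij}=N_i\pi N_j^*-N_j^*\pi N_i\in\hat\pi\DD_{k-1}.
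\]
The same formulas hold for $e\tilde\nabla$. By \eqref{ai}, these two connections on $eV$ differ by a scalar form. Hence $\sum_\pi(Z^\pi_{ij}-\tilde Z^\pi_{ij})$ is a scalar multiple of $e$. Multiplication by $\Pi$ shows that the scalar is zero. Multiplication by $\hat\pi$ then gives $Z^\pi_{ij}=\tilde Z^\pi_{ij}$.

Fix $\pi$. If $\pi\leq\pi_+$, then $N_i\pi=0$, and we put $b_i=\pi N_i$. If $\pi\leq\pi_-$, then $\pi N_i=0$, and we put $b_i=\pi N_i^*$. Define $\tilde b_i$ likewise. In either case we have shown that $b_i^*b_j=\tilde b_i^*\tilde b_j$ for all $i,j$. Thus the map $\sum b_i\xi_i\mapsto\sum\tilde b_i\xi_i$, extended by zero on the orthogonal complement, is a partial isometry. It belongs to $\pi\DD_{k-1}\pi$, because $b_i,\tilde b_i\in\pi\DD_{k-1}$. By \eqref{tail}, it extends to a unitary $u_\pi$ of the matrix algebra $\pi\DD_k$.

Now $u=e+\sum u_\pi$ is a unitary section of $\DD_k$ with $uN_iu^*=\tilde N_i$. Replace $\tilde\nabla$ by $u^*\tilde\nabla u$. This preserves the agreement to order $(k,k)$, and hence \eqref{ai}. It also makes $\tilde N_i=N_i$, that is, $[a_i,e]=0$. So the component of $a_i$ in $\U$ vanishes, and $a_i\in\DD_k$.
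\end{proof}

\begin{prop}\label{odd}
If $k\geq1$ and $d\leq2k+1$, then equivalence to order $(k,k+1)$ implies equivalence to order $(k+1,k+1)$.
\end{prop}

\begin{proof}
Identify the bundles so that the derivatives agree to orders $(k,k+1)$ and $(k+1,k)$. Then $a_i\in\DD_k$ by \eqref{next}. Take $e$, $\pi_\pm$ and $\U$ from Lemma \ref{structure}.

For a section $x$ of $\DD_k$, we have $\nabla_ix\in\CC_{k-1,k}$. Also $e(\nabla_ix)e\in\C e$, because $xe=ex\in\C e$. Therefore $\nabla_ix\in\DD_k+\U$. Taking adjoints, $\nb_jx\in\DD_k+\U^*$.

The equality of the two curvatures reads
\[
\nb_ja_i=-\nabla_ia_j^*-[a_i,a_j^*].
\]
The left side lies in $\DD_k+\U^*$ and the right side in $\DD_k+\U$. The spaces $\DD_k$, $\U$ and $\U^*$ occupy different blocks with respect to $I=e+\pi_++\pi_-$. Hence $\nb_ja_i\in\DD_k$. By \eqref{rule}, $a_i\in\CC_{k,k+1}$, and \eqref{next} completes the proof.
\end{proof}

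\begin{proof}[Proof of Theorem \ref{order}]
We may assume that the given open set $W$ is connected. For every $k$, the bundles are equivalent to order $(k,k)$ on some nonempty open subset of $W$. For $d\geq2$, this follows by applying the two propositions alternately. For $d=1$, it holds because the scalar curvatures are equal.

Let $\mathcal J_k(\lambda)\subseteq\Hom(V_\lambda,\tilde V_\lambda)$ be the space of intertwiners of the derivatives of order at most $(k,k)$. By analyticity, its dimension takes its least value on a dense open subset of $W$. These least values do not increase with $k$. So for some $k$, $\mathcal J_k=\mathcal J_{k+1}$ is a vector bundle over a dense open set.

By the Leibniz rule, this bundle is preserved by the connection of $\Hom(V,\tilde V)$. It is flat, because its elements intertwine the curvatures. By the first paragraph, one of its fibres contains a unitary. The local parallel section through this unitary is an isometric holomorphic isomorphism of $V$ onto $\tilde V$.
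\end{proof}

To pass to localizations, we recall a standard correspondence, due to Cowen and Douglas \cite[Section 2]{cd} for $m=1$. If $\M\in\mathrm B_d(\Omega)$ and $w_0\in\Omega$, then near $\bar w_0$ the fibre $\P_\lambda$ contains the joint eigenspace at $\lambda$ and has the same dimension. So $\P$ is the eigenspace bundle there.

\begin{lem}\label{dict}
Let $\M,\tilde\M\in\mathrm B_d(\Omega)$, $w\in\Omega$ and $k\geq0$. The modules $\M/\m_w^{k+2}\M$ and $\tilde\M/\m_w^{k+2}\tilde\M$ are equivalent if and only if some unitary between the eigenspaces at $\bar w$ intertwines the derivatives of order at most $(k,k)$.
\end{lem}

\begin{proof}
Choose holomorphic frames normalized at $\bar w$. Their Gram matrices $h$ and $\tilde h$ equal $I$ at $\bar w$, and their unmixed derivatives vanish there. By \cite[Theorem 3.3]{chen}, the two localizations are equivalent if and only if one unitary matrix conjugates $\partial^\alpha\bar\partial^\beta h(\bar w)$ into $\partial^\alpha\bar\partial^\beta\tilde h(\bar w)$ for all $|\alpha|,|\beta|\leq k+1$.

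In such a frame, $\nabla_i=\partial_i+h^{-1}\partial_ih$ and $\nb_j=\bar\partial_j$. So at $\bar w$, the sum
\[
\nb^\beta\nabla^\alpha\K_{ij}+\partial^{\alpha+\varepsilon_i}\bar\partial^{\beta+\varepsilon_j}h
\]
is a universal polynomial in the mixed derivatives of $h$ with at most $|\alpha|$ holomorphic and $|\beta|$ anti-holomorphic differentiations. By induction, each of the two families of matrices is a universal polynomial function of the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Necessity is clear. For sufficiency, choose $w_0$ in the given open set. Apply Lemma \ref{dict} with $k=\lceil d/2\rceil$, and then Corollary \ref{class}.
\end{proof}

\section{Examples}\label{ex}

\subsection{\sf The Jacobi matrix examples}
Let $d\geq2$ and let $\xi_1,\ldots,\xi_d$ be the standard basis of $\C^d$. Let $P$ and $Q$ be the projections onto $\C\xi_1$ and $\C\xi_d$. Let $J$ be the matrix with $1$ in each entry adjacent to the diagonal and $0$ elsewhere. The idea is to place the curvature at $\xi_1$ and a perturbation at $\xi_d$, which takes $d$ differentiations to detect.

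\begin{proof}[Proof of Theorem \ref{sharp}]
We first construct two bundles over $\C$, with coordinate $x+\mathrm iy$. For $t=0,1$, put $A_t(y)=J+yP+tQ$. Let $V_t$ be the trivial bundle with fibre $\C^d$ and the metric connection
\[
\nabla_x=\partial_x+\mathrm iA_t(y),\qquad\nabla_y=\partial_y.
\]
Let $G_t$ be the entire solution of $G_t'=-A_tG_t$ with $G_t(0)=I$. The columns of $G_t(y)$ are annihilated by $\nabla_x+\mathrm i\nabla_y$. Taking them as a holomorphic frame makes $V_t$ a Hermitian holomorphic bundle with canonical connection $\nabla$. Its Gram matrix is $F_t(y)=G_t(y)^{\mathsf T}G_t(y)$. Since $[\nabla_x,\nabla_y]=-\mathrm iP$, the curvature is $P/2$ for both values of $t$.

The matrix $A_t$ is tridiagonal. Hence a covariant derivative of $P$ of total order $n$ is supported in the first $n+1$ rows and columns. For $n\leq d-2$ it commutes with $Q$. By induction on $n$, all covariant derivatives of total order at most $d-1$ are the same for $V_0$ and $V_1$.

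Suppose that $U:V_0\to V_1$ is an equivalence over an open set. Then $U$ commutes with the matrices
\[
X_n=\nabla_x^nP=(\mathrm i\operatorname{ad}A_0)^nP,\qquad 0\leq n\leq d-1.
\]
Taking $n=0$ gives $U\xi_1=\mu\xi_1$ with $|\mu|=1$. The vector $X_n\xi_1$ is $\mathrm i^n\xi_{n+1}$ plus a combination of $\xi_1,\ldots,\xi_n$. So these vectors span $\C^d$, and $U=\mu I$. As $U$ intertwines the connections, $(\partial_x\mu)I+\mathrm i\mu Q=0$. This is impossible for $d\geq2$.

We now realize these bundles, up to a common line bundle, by modules. After a dilation, we may assume that $\Omega\subseteq\frac12\mathbb D^m$, where $\mathbb D^m$ is the unit polydisc. Let $S_1,\ldots,S_m$ be the coordinate multiplications on the Hardy space $H^2=H^2(\mathbb D^m)$. The vector $\sigma(\lambda)=\prod_j(1-\lambda_jz_j)^{-1}$ satisfies $S_j^*\sigma(\lambda)=\lambda_j\sigma(\lambda)$. For $\delta>0$, write
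\[
F_t(\delta\operatorname{Im}\lambda_1)=\sum_{a,b\geq0}F_{t,ab}\,\bar\lambda_1^a\lambda_1^b,\qquad
T_t=\sum_{a,b\geq0}S_1^aS_1^{*b}\otimes F_{t,ab}.
\]
Here $F_{t,00}=I$ and $F_{t,ab}^*=F_{t,ba}$. Choose $\delta$ so small that $\sum_{a+b>0}\|F_{t,ab}\|<1$ for both values of $t$. Then $T_t$ is positive and invertible.

Let $\M_t$ be $H^2\otimes\C^d$ with the module action $T_t^{-1/2}(S_j\otimes I)T_t^{1/2}$. It is similar to the Hardy module of multiplicity $d$, so it belongs to $\mathrm B_d(\Omega)$. Its eigenspace bundle has the frame $\xi\mapsto T_t^{1/2}(\sigma(\lambda)\otimes\xi)$, with Gram matrix
\[
\|\sigma(\lambda)\|^2F_t(\delta\operatorname{Im}\lambda_1).
\]
This bundle is the tensor product of a line bundle independent of $t$ with the pull-back of $V_t$ under $\lambda\mapsto\delta\lambda_1$. So the derivatives of the curvatures of total order at most $d-1$ agree as required. An equivalence of $\M_0$ and $\M_1$ would give an equivalence of these bundles. Cancelling the line bundle and restricting to a line parallel to the first axis, we would obtain a local equivalence of $V_0$ and $V_1$. Hence the modules are inequivalent.

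It remains to realize $\M_t$ by scalar functions. Put $g(z)=\exp\big(1/(z_1-\frac34)\big)$. The map
\[
(f_1,\ldots,f_d)\longmapsto\sum_{r=1}^df_r\,g^{r-1}\Big|_\Omega
\]
is a continuous module map from the Hardy module of multiplicity $d$ into $\mathcal O(\Omega)$. It is injective. Indeed, if the sum vanishes on $\Omega$, then it vanishes on $\mathbb D^m\setminus\{z_1=\frac34\}$. Letting $z_1$ decrease to $\frac34$, we see that the last nonzero $f_r$ would vanish to infinite order on $\{z_1=\frac34\}$, which is absurd. Composing this map with $T_t^{1/2}$ and transporting the norm places $\M_t$ in $\mathfrak B_1(\Omega)$.

Finally, $k=\lceil d/2\rceil-1$ satisfies $2k\leq d-1$. By Lemma \ref{dict}, the modules $\M_t/\m_w^{N-1}\M_t$, $t=0,1$, are equivalent for every $w\in\Omega$.
\end{proof}

\subsection{\sf Quotient modules}\label{quot}
Geometric invariants for quotient modules along smooth submanifolds were obtained by jet constructions in \cite{dm,deb}. Theorem \ref{complete} applies to singular and non-reduced supports as well.

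Let $0\in\Omega$, and let $\mathcal H\in\mathrm B_1(\Omega)$ be a module of holomorphic functions with a reproducing kernel. Assume that the polynomials are dense in $\mathcal H$ and that homogeneous polynomials of different degrees are orthogonal. Let $\mathcal I$ be any proper homogeneous ideal, with closure $[\mathcal I]$. The quotient $\mathcal Q=\mathcal H/[\mathcal I]$ has rank one at $0$. It is pure there, since $\m_0^n\mathcal Q$ is orthogonal to the elements of degree less than $n$.

Thus $\P$ is a line bundle on a full neighborhood of $0$, although $\mathcal Q$ is supported on the zero set of $\mathcal I$. By Corollary \ref{class}, two such quotients are equivalent if and only if their curvature forms $\partial\bar\partial\log\|\gamma(\lambda)\|^2$ agree near $0$. The two spaces $\mathcal H$ and the two ideals may be different.

\end{document}
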